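\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stability of Discrete Dark Solitons]{Spectral Stability and Oscillatory Instability of Dark Solitons in the Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral stability of the on-site and inter-site dark solitons of the cubic defocusing discrete nonlinear Schr\"odinger equation for every value of the coupling constant $C$.
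There is a threshold $C_*\in(0.0735,0.0782)$ such that the on-site soliton is spectrally stable for $C\le C_*$ and has exactly one quartet of complex eigenvalues for every $C>C_*$.
The inter-site soliton always has exactly one real pair.
This proves the stability diagram predicted numerically by Johansson and Kivshar in 1999.
The main step is to show that the linearized operator has no embedded eigenvalues, so that the mode of negative Krein signature cannot return to the imaginary axis.
We also prove that the complex eigenvalue satisfies $\Re\lambda\sim(\Im\lambda)^2/4$ in the continuum limit, which corrects the coefficient in a recent formal asymptotic formula.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the defocusing discrete nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{eqn:DNLS}
i\dot u_n+C(\Delta u)_n+(1-|u_n|^2)u_n=0,\qquad
(\Delta u)_n=u_{n+1}-2u_n+u_{n-1},
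\end{equation}
on an infinite chain, where $u_n=u_n(t)$ is complex and $C>0$ is the coupling constant.
It is a basic model for arrays of optical waveguides and for Bose-Einstein condensates in optical lattices \cite{Ke09}.
We write
\[
\eps=h^2=1/C,
\]
so that $h$ is the lattice spacing.
The limits $C\to0$ and $C\to\infty$ are called the anti-continuum and continuum limits.

Real stationary solutions $u_n=\phi_n$ satisfy
\begin{equation}\label{eqn:stat}
\phi_{n+1}+\phi_{n-1}=f(\phi_n),\qquad f(u)=(2-\eps)u+\eps u^3.
\end{equation}
We label the sites by $\Z$ or by $\Z+\frac12$, and call an odd solution of \eqref{eqn:stat} with
\[
0<\phi_n<1\quad(n>0),\qquad\lim_{n\to\infty}\phi_n=1
\]
an \emph{on-site} or \emph{inter-site dark soliton}, respectively.
These waves were described by Kivshar et al.\ \cite{KKC94}, and Herrmann \cite{He10} gave a variational existence proof.
Both approximate the stable black soliton $\tanh(x/\sqrt2)$ in the continuum limit.

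Johansson and Kivshar \cite{JoKi99} discovered numerically that discreteness destroys this stability.
In their computations the inter-site soliton has a real pair of eigenvalues for all $C$, while the on-site soliton acquires a complex quartet at $C\approx0.07647$.
This was the first example of an oscillatory instability of dark solitons.
On finite chains the quartet returns to the imaginary axis repeatedly, and stays there for large $C$.
They predicted that it never returns on the infinite chain.
Pelinovsky and Kevrekidis \cite{PeKe08b} established a stability criterion for small $C$.
For large $C$ the eigenvalues are expected to be exponentially small, and Lustri et al.\ \cite{LKP26} recently computed them by formal exponential asymptotics, guided by the theory of continuum dark solitons in weak potentials \cite{PeKe08a}.
The multiprecision computations of Kusdiantara et al.\ \cite{KAS26} resolve the quartet only for $h\ge0.9$, i.e., for $C$ up to about $1.2$.
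To our knowledge, the instability of the on-site soliton has not been proved, even for large $C$.

The index theory of \cite{ChPe10,KKS04} does not decide the question, because it does not distinguish a complex quartet from a pair of imaginary eigenvalues of negative Krein signature embedded in the essential spectrum.
Cuccagna et al.\ \cite{CPV05} showed, in a continuum setting, that such embedded eigenvalues become unstable under generic perturbations.
A statement for every $C$ requires that they be excluded altogether.

In this paper we exclude embedded eigenvalues for all $C$ by a positivity argument for the decaying Jost solution.
We then show that a characteristic function for the eigenvalues outside the essential spectrum is monotone in $C$ in the critical range.
Together with Pontryagin's invariant subspace theorem, these facts prove the prediction of \cite{JoKi99}, including the uniqueness of the threshold.
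We also find the relation between the growth rate and the frequency of the unstable mode as $C\to\infty$.
No step relies on numerical computation.

The paper is organized as follows.
Section~2 contains the main results, and Section~3 the basic properties of the solitons.
In Section~4 we set up the index count and rule out real eigenvalues for the on-site soliton.
Embedded eigenvalues are treated in Section~5, and the stability theorems are proved in Section~6.
Section~7 deals with the continuum limit.
An auxiliary nondegeneracy statement is proved in Appendix~A.

\section{Main Results}

\subsection{Linearized Operator}

For each $C>0$ there is exactly one dark soliton $\phi$ of each type (Lemma~\ref{lem:exist}).
Let
\[
\rho_n=\eps(1-\phi_n^2),\qquad L_-=-\Delta-\rho,\qquad L_+=-\Delta+2\eps-3\rho.
\]
Substituting $u=\phi+a+ib$ into \eqref{eqn:DNLS} and keeping the linear terms in $(a,b)$, we obtain the bounded operator
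\[
\LL=C\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix}
\]
on $\ell^2\times\ell^2$.
Its essential spectrum is
\[
\Sigma=i\bigl[-\sqrt{16C^2+8C},\sqrt{16C^2+8C}\,\bigr],
\]
and the rest of its spectrum consists of isolated eigenvalues of finite multiplicity (see Section~4.1).

\begin{dfn}
The soliton $\phi$ is \emph{spectrally stable} if the spectrum of $\LL$ lies on the imaginary axis.
It is \emph{orbitally unstable} if there are $\delta_0>0$ and solutions $u(t)$ of \eqref{eqn:DNLS}, with $\|u(0)-\phi\|_{\ell^2}$ arbitrarily small, such that
\[
\sup_{t>0}\ \inf_{\theta\in\R,\,m\in\Z}\|u(t)-e^{i\theta}\phi_{\cdot-m}\|_{\ell^\infty}\ge\delta_0.
\]
\end{dfn}

\subsection{Stability of the On-Site and Inter-Site Solitons}

\begin{thm}\label{thm:emb}
For every $C>0$ and for both dark solitons, $\LL$ has no eigenvalue in $\Sigma$, including the origin and the endpoints.
\end{thm}

\begin{thm}\label{thm:on}
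There is a constant $C_*$ with $1/13.6<C_*<1/12.8$ such that the following hold for the on-site soliton.
\begin{enumerate}
\item[(i)] If $0<C\le C_*$, then it is spectrally stable.
\item[(ii)] If $C>C_*$, then the spectrum of $\LL$ consists of $\Sigma$ and four simple eigenvalues $\pm\lambda_C,\pm\bar\lambda_C$ with $\Re\lambda_C>0$ and $\Im\lambda_C>0$.
The soliton is orbitally unstable.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:off}
For the inter-site soliton and every $C>0$, the spectrum of $\LL$ consists of $\Sigma$ and one pair of simple nonzero real eigenvalues.
The soliton is orbitally unstable.
\end{thm}

Theorem~\ref{thm:emb} is proved in Section~5, and Theorems~\ref{thm:on} and \ref{thm:off} in Section~6.
The next result is proved in Section~7.

\begin{thm}\label{thm:cont}
As $C\to\infty$, we have $\lambda_C\to0$ and
\[
\frac{\Re\lambda_C}{(\Im\lambda_C)^2}\to\frac14.
\]
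\end{thm}

\begin{rmk}\
\begin{enumerate}
\item[(i)]
The formal calculation in \cite[Eq.~(59)]{LKP26}, made in the same normalization, gives $1/(4\sqrt2)\approx0.177$ for this limit.
The value $1/4$ agrees with the characteristic equation of \cite{PeKe08a} for a continuum soliton pinned by a weak potential.
The eigenvalues in Table~1 of \cite{KAS26} give the ratios $0.305$ at $h=1$ and $0.294$ at $h=0.9$.
\item[(ii)]
We do not determine the exponentially small size of $\Im\lambda_C$, and we make no claim about nonlinear stability for $C\le C_*$.
\end{enumerate}
\end{rmk}

\section{Dark Solitons and the Operators $L_\pm$}

Let $F:(0,\infty)\to(x_0,\infty)$ be the inverse of $f$, where $x_0\ge0$ is the largest real zero of $f$.
It is increasing, and $F(2)=1$.

\begin{lem}\label{lem:exist}
For each $u\in[0,1]$ there is a unique sequence with $u_0=u$ such that $0<u_n\le1$ and $u_{n+1}+u_{n-1}=f(u_n)$ for $n\ge1$.
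It tends to $1$, and it is the limit of the iteration
\begin{equation}\label{eqn:iter}
u_0^{(k)}=u,\qquad u_n^{(0)}=1,\qquad u_n^{(k+1)}=F\bigl(u_{n-1}^{(k)}+u_{n+1}^{(k)}\bigr)\quad(n\ge1).
\end{equation}
There is exactly one dark soliton of each type.
\end{lem}

\begin{proof}
The iterates decrease in $k$.
Let $w_n=\delta\sin(\pi n/N)$ for $n\le N$ and $w_n=0$ for $n>N$, where $N$ is a large site and $\delta>0$ is small.
Then $f(w_n)\le w_{n-1}+w_{n+1}$ for $n>0$, so the iterates stay above $w$.
Their limit is a nonzero nonnegative solution, hence positive.
Any solution with values in $(0,1]$ is concave, so it is nondecreasing and tends to $1$.

Let $(u_n)$ and $(v_n)$ be two solutions, and suppose that $t=\inf_{n>0}u_n/v_n<1$.
At a site where the infimum is attained we have $f(tv_n)\ge tf(v_n)$, which is false.
This proves uniqueness, and $u=0$ gives the on-site soliton.
For the inter-site soliton the equation at $n=\frac12$ is $f(\phi_{1/2})+\phi_{1/2}=\phi_{3/2}$, and the same proof works with $f+\mathrm{id}$ in place of $f$ at that site.
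In both cases $\phi_n<1$, since $\phi_n=1$ would force $\phi_{n\pm1}=1$.
\end{proof}

Since $\Delta(1-\phi)=\eps\phi(1+\phi)(1-\phi)$, the ratio $\rho_{n+1}/\rho_n$ has a limit in $(0,1)$ as $n\to\infty$.
Let $d_n=\phi_n-\phi_{n-1}$.
From \eqref{eqn:stat} we obtain
\begin{equation}\label{eqn:d}
L_-\phi=0,\qquad d_n-d_{n+1}=\rho_n\phi_n,\qquad (L_+d)_n=\eps d_n^2(2\phi_n+\phi_{n-1}).
\end{equation}
In particular, $d_n>0$ for all $n$, and $(L_+d)_n>0$ for $n>0$.
For the on-site soliton,
\begin{equation}\label{eqn:rho}
\rho_0=\eps,\qquad\sum_{n\ge1}\rho_n\phi_n=\phi_1,\qquad\sum_{n\ge1}\rho_n\le1.
\end{equation}

We use two standard identities.
For $L=L_\pm$, Green's formula reads
\begin{equation}\label{eqn:Green}
v_{n+1}w_n-v_nw_{n+1}=\sum_{k>n}\bigl(w_k(Lv)_k-v_k(Lw)_k\bigr)
\end{equation}
whenever the left side tends to zero as $n\to\infty$.
For bounded $w$ with square summable differences, let
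\[
Q(w)=\sum_n\bigl(|w_{n+1}-w_n|^2-\rho_n|w_n|^2\bigr),
\]
which equals $\langle L_-w,w\rangle$ on $\ell^2$.
Then
\begin{equation}\label{eqn:GS}
Q(w)=\sum_n\phi_n\phi_{n+1}\Bigl|\frac{w_{n+1}}{\phi_{n+1}}-\frac{w_n}{\phi_n}\Bigr|^2.
\end{equation}
In the on-site case, \eqref{eqn:GS} requires $w_0=0$, and the two terms containing $\phi_0$ are omitted.

The essential spectrum of $L_+$ is $[2\eps,4+2\eps]$.
The sign of its lowest eigenvalue is given by the following proposition, which is proved in Appendix~A.

\begin{prop}\label{prop:Lplus}
For every $\eps>0$ the operator $L_+$ is invertible.
It is positive for the inter-site soliton, and it has exactly one negative eigenvalue, which is simple, for the on-site soliton.
In the latter case there is an even positive $\xi\in\ell^2$ with $\xi_0=1$, $(L_+\xi)_n=0$ for $n\ne0$, and $\kappa:=-(L_+\xi)_0>0$.
\end{prop}

A solution that is positive for $n>0$ and tends to $1$ cannot exceed $1$, by the maximum principle.
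Hence the implicit function theorem and Lemma~\ref{lem:exist} show that $\phi$ depends smoothly on $\eps$, with derivative in $\ell^2$.

\section{Index Count}

\subsection{Pontryagin's Theorem}

Let $T=L_-L_+$.
We have $(\eps\LL)^2=-\diag(T,L_+TL_+^{-1})$, and $\LL$ is similar to $-\LL$.
Thus $\lambda$ is in the spectrum of $\LL$ if and only if $-\eps^2\lambda^2$ is in that of $T$, and the algebraic multiplicities of isolated nonzero eigenvalues agree.
The operator $T$ is a compact perturbation of $-\Delta(-\Delta+2\eps)$.
Its spectrum therefore consists of $[0,16+8\eps]$ and isolated eigenvalues of finite multiplicity.
Moreover, $T$ is symmetric for the Hermitian form $[a,a']=\langle L_+a,a'\rangle$.

\begin{thm}[Pontryagin \cite{Po44}; see also \cite{ChPe10}]\label{thm:Pont}
Let $L$ be a bounded invertible self-adjoint operator on a Hilbert space whose negative spectral subspace is one-dimensional.
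Let $T$ be a bounded operator such that $LT$ is self-adjoint.
Then $T$ has an eigenvector $a$ with $\langle La,a\rangle\le0$.
\end{thm}

\begin{prop}\label{prop:alt}
For the on-site soliton exactly one of the following holds.
\begin{enumerate}
\item[(a)] $T$ has a real eigenvalue with an eigenvector satisfying $[a,a]\le0$, and its spectrum is real.
\item[(b)] The nonreal spectrum of $T$ is one pair of simple conjugate eigenvalues.
\end{enumerate}
The first condition in (a) implies the second.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the sum of the generalized eigenspaces for eigenvalues in the open upper half plane.
By symmetry of $T$, the form $[\cdot,\cdot]$ vanishes on $\mathcal N$, and $\mathcal N$ is orthogonal in this form to every eigenvector with a real eigenvalue.
By Proposition~\ref{prop:Lplus}, a subspace on which the form is nonpositive has dimension at most one.
So $\dim\mathcal N\le1$, and $\mathcal N=\{0\}$ under the first condition in (a).
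If $\mathcal N=\{0\}$, that condition holds by Theorem~\ref{thm:Pont}.
\end{proof}

\subsection{Real Eigenvalues of $\LL$}

\begin{lem}\label{lem:real}
For the on-site soliton, $T$ has no negative eigenvalue.
\end{lem}

\begin{proof}
Let $\chi$ be the even positive ground state of $L_+$, with $L_+\chi=-\nu\chi$ and $\nu>0$.
Then $L_-\chi=-V\chi$, where $V=\nu+2\eps\phi^2$ is positive and strictly increasing in $|n|$.
We first show that
\begin{equation}\label{eqn:pos}
\langle L_-b,b\rangle>0\quad\text{for all nonzero $b\in\ell^2$ with $b\perp\chi$.}
\end{equation}

Let $\eta$ be the even solution of $L_-\eta=0$ with $\eta_0=1$.
Since $\phi_{n+1}\eta_n-\phi_n\eta_{n+1}=\phi_1$, the ratio $\eta_n/\phi_n$ decreases to $-\infty$ for $n\ge1$, and $\eta_{n+1}-\eta_n\to-\phi_1$.
So there is $N\ge0$ with $\eta_n\ge0$ for $|n|\le N$ and $\eta_n<0$ for $|n|>N$.
As $\sum V_n\eta_n\chi_n=-\sum\eta_n(L_-\chi)_n=0$, we get
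\[
V_N\sum_n\eta_n\chi_n=\sum_n(V_N-V_n)\eta_n\chi_n>0.
\]
Let $v$ be the even solution of $L_-v=-\chi$ with $\phi_1v_0=\sum_{k>0}\phi_k\chi_k$.
Then
\[
\phi_{n+1}v_n-\phi_nv_{n+1}=\sum_{k>n}\phi_k\chi_k\qquad(n\ge0),
\]
so $v_n/\phi_n$ decreases exponentially fast to a limit $c$.
Summation by parts gives $\sum\eta_n\chi_n=2c\phi_1$.
Hence $c>0$, and $v$ is positive and bounded.
For $b\perp\chi$ put $t=b_0/v_0$.
By \eqref{eqn:GS},
\[
0\le Q(b-tv)=Q(b)-|t|^2\sum_n\chi_nv_n.
\]
If $Q(b)\le0$, then $t=0$ and $b$ is a multiple of $\phi$ on each half line, so $b=0$.
This proves \eqref{eqn:pos}.

Now suppose that $Ta=-\mu a$ with $\mu>0$.
Then $b=L_+a$ lies in the kernel of $K=L_-+\mu L_+^{-1}$.
The form of $K$ is positive on $\chi^\perp\setminus\{0\}$ by \eqref{eqn:pos}, and $\langle K\chi,\chi\rangle<0$.
Writing $b=t\chi+b^\perp$, we obtain $\langle Kb^\perp,b^\perp\rangle=|t|^2\langle K\chi,\chi\rangle$, and thus $b=0$.
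\end{proof}

\section{Absence of Embedded Eigenvalues}

\subsection{The Decaying Jost Solution}

For $\omega>0$, the equation $Ta=\omega^2a$ is equivalent to
\begin{equation}\label{eqn:sys}
L_+a=-\omega b,\qquad L_-b=-\omega a.
\end{equation}
Define $\sigma>0$ by $\omega^2=\sigma(\sigma+2\eps)$, so that $\omega^2$ is in the essential spectrum exactly when $\sigma\le4$.
With $Y_n=(a_n,b_n)^{\mathrm T}$, \eqref{eqn:sys} becomes
\begin{equation}\label{eqn:rec}
Y_{n+1}+Y_{n-1}=A_nY_n,\qquad
A_n=\begin{pmatrix}2+2\eps-3\rho_n&\omega\\\omega&2-\rho_n\end{pmatrix}.
\end{equation}
The limit matrix $A_\infty$ has the eigenvalues $2-\sigma$ and $2+\sigma+2\eps$, with respective eigenvectors
\begin{equation}\label{eqn:e}
e_1=(-\sin\theta,\cos\theta)^{\mathrm T},\quad e_2=(\cos\theta,\sin\theta)^{\mathrm T},\qquad\theta=\arctan(\sigma/\omega).
\end{equation}

Let $0<\sigma\le4$.
Since $\rho$ decays exponentially, variation of constants gives a basis of solutions of \eqref{eqn:rec} asymptotic to solutions of the limit system as $n\to\infty$.
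Those in the direction $e_1$ do not decay.
Hence the solutions that are square summable at $+\infty$ are the multiples of one real solution, which satisfies
\begin{equation}\label{eqn:Jost}
(a_n,b_n)=r^n\bigl((\omega,\sigma)+o(1)\bigr),\qquad r+r^{-1}=2+\sigma+2\eps,\quad0<r<1.
\end{equation}

\begin{lem}\label{lem:Jost}
For both solitons and all sites $n\ge0$, the solution \eqref{eqn:Jost} satisfies
\[
a_n>0,\qquad b_n>0,\qquad\frac{a_n}{a_{n+1}}>\frac{d_n}{d_{n+1}}\ge1.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:Green},
\begin{align*}
\phi_{n+1}b_n-\phi_nb_{n+1}&=\omega\sum_{k>n}\phi_ka_k,\\
d_{n+1}a_n-d_na_{n+1}&=\sum_{k>n}\bigl(a_k(L_+d)_k+\omega d_kb_k\bigr).
\end{align*}
The claim follows from \eqref{eqn:d} and \eqref{eqn:Jost} by backward induction on $n$.
\end{proof}

The next lemma controls the component of this solution along $e_1$, which is the direction of the radiation.

\begin{lem}\label{lem:y}
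Consider the on-site soliton, and assume that $0<\sigma\le4$ and $\sigma+\eps<\sqrt2\,\eps$.
Let $y=(\omega/\sigma)b-a$, where $(a,b)$ is the solution \eqref{eqn:Jost}.
Then
\[
y_0>y_1>0,\qquad y_1\le\sqrt2\,a_1,\qquad y_0\le2a_1.
\]
\end{lem}

\begin{proof}
From \eqref{eqn:sys} we obtain $L_-y=\sigma y-2\rho a$, i.e.,
\begin{equation}\label{eqn:y}
\Delta y=2\rho a-(\sigma+\rho)y.
\end{equation}
Write $2-\sigma=2\cos\vartheta$ and $U_j=\sin j\vartheta/\sin\vartheta$, defined by continuity if $\sigma=4$.
Since $y$ decays,
\[
y_n=\sum_{j\ge1}U_j\,\rho_{n+j}(2a_{n+j}-y_{n+j}).
\]
Here $y_n=o(a_n)$ by \eqref{eqn:Jost}, $|U_j|\le j$, and $\rho_{n+1}a_{n+1}/(\rho_na_n)$ tends to some $q\in(0,1)$.
Hence
\[
\frac{y_n}{\rho_na_n}\to2\sum_{j\ge1}U_jq^j=\frac{2q}{1-2q\cos\vartheta+q^2}>0,
\]
so $y_n>0$ for large $n$.

For $k\ge2$ we have $\rho_{k-1}\ge\rho_k$ and, by concavity, $\phi_{k-1}\ge\phi_k/2$.
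Lemma~\ref{lem:Jost} and \eqref{eqn:d} therefore give
\[
a_{k-1}d_k-a_kd_{k+1}\ge a_k(d_{k-1}-d_{k+1})\ge\tfrac32\rho_k\phi_ka_k.
\]
Summing and using $4/3<\sqrt2$, we get
\begin{equation}\label{eqn:tel}
\sum_{k>m}2\rho_k\phi_ka_k\le\sqrt2\,a_md_{m+1}\qquad(m\ge1).
\end{equation}

Let $n\ge0$, and suppose that $y_k>0$ for all $k>n$.
By \eqref{eqn:Green},
\begin{equation}\label{eqn:Wy}
\phi_{m+1}y_m-\phi_my_{m+1}=\sum_{k>m}\phi_k(2\rho_ka_k-\sigma y_k).
\end{equation}
For $m>n$, \eqref{eqn:tel} and \eqref{eqn:Wy} yield
\[
\frac{y_m}{\phi_m}-\frac{y_{m+1}}{\phi_{m+1}}\le\sqrt2\,a_m\Bigl(\frac1{\phi_m}-\frac1{\phi_{m+1}}\Bigr).
\]
Since $a$ is decreasing, summation over $m\ge k$ gives $y_k\le\sqrt2\,a_k(1-\phi_k)$ for $k>n$.
Consequently,
\[
(\sigma+\rho_k)y_k<2\eps(1-\phi_k)a_k\le2\rho_ka_k.
\]
By \eqref{eqn:y}, $y_n-y_{n+1}=\sum_{k>n}(\Delta y)_k>0$.
Thus $y_n>0$, and the induction continues down to $n=0$.
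This proves the first two assertions.
The last follows from \eqref{eqn:Wy} with $m=0$ and \eqref{eqn:rho}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:emb}}

\begin{proof}[Proof of Theorem~\ref{thm:emb}]
A decaying solution of $L_-b=0$ has zero Wronskian with $\phi$, so it vanishes.
Since $L_+$ is invertible, zero is not an eigenvalue.

Suppose that \eqref{eqn:sys} has a nonzero solution in $\ell^2$ with $0<\sigma\le4$.
We may take it real, either even or odd, and normalized as in \eqref{eqn:Jost}.
In the inter-site case Lemma~\ref{lem:Jost} gives $\langle L_+a,a\rangle=-\omega\langle a,b\rangle<0$, contrary to Proposition~\ref{prop:Lplus}.

In the on-site case $a_0>0$, so the solution is even and both components are positive.
Summing \eqref{eqn:sys} over $\Z$, we find
\[
\omega\sum a_n=\sum\rho_nb_n<\eps\sum b_n,\qquad
\omega\sum b_n=\sum(3\rho_n-2\eps)a_n<\eps\sum a_n.
\]
Hence $\omega<\eps$ and $\sigma+\eps=\sqrt{\eps^2+\omega^2}<\sqrt2\,\eps$, so Lemma~\ref{lem:y} applies.
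Since $y$ is even, \eqref{eqn:y} at $n=0$ gives
\[
0<2(y_0-y_1)=(\sigma+\eps)y_0-2\eps a_0<\sqrt2\,\eps\,(y_0-\sqrt2\,a_0).
\]
Thus $y_0>\sqrt2\,a_0$.
As $y_1\le\sqrt2\,a_0$, the same inequality also shows that $\eps>\sqrt2$.

On the other hand, $a_2\le(d_2/d_1)a_1=(1-\rho_1)a_1$.
Using \eqref{eqn:rec} at $n=1$ and $\rho_1\le1$, we obtain
\[
a_0\ge(2+2\eps-3\rho_1)a_1-a_2\ge(2\eps-1)a_1>\sqrt2\,a_1.
\]
Therefore $y_0\le2a_1<\sqrt2\,a_0$, a contradiction.
\end{proof}

\section{Spectral Stability of the Dark Solitons}

\subsection{Eigenvalues beyond the Essential Spectrum}

In Sections~6.1 and 6.2 we consider the on-site soliton and $\sigma>4$.
For $n\ge1$ we have $A_\infty-3I\le A_n\le A_\infty$ by \eqref{eqn:rho}.
So one eigenvalue of $A_n$ is at most $2-\sigma$ and the other is at least $\sigma+2\eps-1$.
In particular, $\|A_n^{-1}\|\le1/(\sigma-2)<1/2$.

It follows that the self-adjoint operator $\mathcal A:Y\mapsto(A_nY_n-Y_{n+1}-Y_{n-1})_{n\ge1}$, with zero boundary value at $n=0$, is invertible on $\ell^2$.
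For each $Y_0\in\R^2$, \eqref{eqn:rec} thus has a unique square summable solution on $n\ge1$.
The sequence $|Y_n|$ is convex, so $|Y_n|\le|Y_0|$.
We have $Y_1=MY_0$, where $M=(\mathcal A^{-1})_{11}$ is a symmetric $2\times2$ matrix with $\|M\|\le1$.
If the matrices $A_n$ depend on a parameter, the resolvent identity gives
\begin{equation}\label{eqn:dM}
M'Y_0\cdot Y_0=-\sum_{n\ge1}A_n'Y_n\cdot Y_n.
\end{equation}

There is no odd eigenfunction, since $Y_0=0$ implies $Y=0$.
An even one exists exactly when $A_0-2M$ is singular.
The eigenvalues of $A_0$ are $2-\eps\pm\omega$, and $\omega>4$.
Hence $A_0-2M$ has two distinct eigenvalues, and the smaller one is negative.
Denote the larger one by $D(\sigma,\eps)$.
Then
\begin{equation}\label{eqn:char}
\text{$\omega^2$ is an eigenvalue of $T$}\iff D(\sigma,\eps)=0.
\end{equation}

\begin{lem}\label{lem:D}
For all $\sigma>4$ and $\eps>0$,
\[
2-\eps+\omega-\frac1{\eps+1}\le D(\sigma,\eps)\le3-\eps+\sqrt{1+\omega^2-\frac{2\omega^2}{\sigma+\eps}}.
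\]
\end{lem}

\begin{proof}
We have $M=(A_1-\widetilde M)^{-1}$, where $\widetilde M$ is the analogue of $M$ for the half line $n\ge2$ and $\|\widetilde M\|\le1$.
One eigenvalue of $A_1-\widetilde M$ is negative and the other is at least $2\eps+2$.
So $M\le(2\eps+2)^{-1}I$, which gives the lower bound.

Next replace $\rho_n$ by $t\rho_n$ for $n\ge1$, with $0\le t\le1$.
By \eqref{eqn:dM}, $M$ is nondecreasing in $t$.
At $t=0$ it equals $-r_1e_1e_1^{\mathrm T}+r_2e_2e_2^{\mathrm T}$ with $r_1,r_2\in(0,1)$.
Therefore $A_0-2M\le A_0+2e_1e_1^{\mathrm T}$.
The larger eigenvalue of the last matrix is $3-\eps+\sqrt{1+\omega^2-2\omega\sin2\theta}$, and $\sin2\theta=\omega/(\sigma+\eps)$.
\end{proof}

\begin{lem}\label{lem:mono}
If $12.8\le\eps\le13.6$ and $4<\sigma\le5$, then $\partial_\eps D(\sigma,\eps)<0$.
\end{lem}

\begin{proof}
A prime denotes $\partial_\eps$ with $\sigma$ fixed.
Let $Y_0$ be a unit eigenvector for $D$, so that $D'=A_0'Y_0\cdot Y_0-2M'Y_0\cdot Y_0$.
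We have
\[
\omega'=\tan\theta=\sqrt{\frac{\sigma}{\sigma+2\eps}}<0.41,\qquad
|\theta'|=\frac{\tan\theta}{2(\sigma+\eps)}<0.013.
\]
In particular, $A_0'Y_0\cdot Y_0\le-1+\omega'<-0.59$.

In the basis \eqref{eqn:e}, $A_n$ becomes $\diag(2-\sigma,2+\sigma+2\eps)-\rho_nB$, where $I\le B\le3I$ and $\|B'\|=2|\theta'|$.
We apply \eqref{eqn:dM} in this basis.
The rotation of the basis changes $M'$ by at most $2|\theta'|$ in norm.
With $z_n=e_2\cdot Y_n$, and using $|Y_n|\le1$ and \eqref{eqn:rho}, we obtain
\begin{equation}\label{eqn:Mest}
-M'Y_0\cdot Y_0\le2\sum_{n\ge1}z_n^2+3\sum_{n\ge1}(-\rho_n')_++4|\theta'|.
\end{equation}
Since $|(2+\sigma+2\eps)z_n-z_{n+1}-z_{n-1}|\le3\rho_n$ and $|z_0|\le1$,
\[
2\sum_{n\ge1}z_n^2\le2\Bigl(\frac4{\sigma+2\eps}\Bigr)^2<0.037.
\]

Differentiation of \eqref{eqn:stat} gives $L_+\phi'=\rho\phi/\eps$ with $\phi_0'=0$.
For $n\ge1$ the potential of $L_+$ is at least $2\eps-3>0$.
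So $\phi_n'\ge0$ by the maximum principle.
Summing the equation over $n\ge1$, and also evaluating it at $n=1$, we get
\[
2\eps\sum_{n\ge1}\phi_n'\le\frac2{2\eps-3},\qquad2\eps\phi_1'\ge\frac{\rho_1\phi_1}{\eps+1}.
\]
Moreover, $\phi_1^2\ge1-1/\eps$ gives $\phi_1>0.95$, so $\rho_1\phi_1=2\phi_1-\phi_2>0.9$.
Since $-\rho_n'\le2\eps\phi_n'-\rho_n/\eps$,
\[
\sum_{n\ge1}(-\rho_n')_+\le2\eps\sum_{n\ge1}\phi_n'-\min\Bigl\{2\eps\phi_1',\frac{\rho_1}\eps\Bigr\}
\le\frac2{22.6}-\frac{0.9}{14.6}<0.027.
\]
The right side of \eqref{eqn:Mest} is thus less than $0.037+0.081+0.052=0.17$.
Hence $D'<-0.59+0.34<0$.
\end{proof}

\subsection{The Threshold}

\begin{prop}\label{prop:thr}
There is $\eps_*\in(12.8,13.6)$ with the following properties.
If $\eps<\eps_*$, then $T$ has no eigenvalue in $(16+8\eps,\infty)$.
If $\eps>\eps_*$, then it has one with an eigenvector satisfying $[a,a]\le0$.
\end{prop}

\begin{proof}
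Let $\eps_*$ be the infimum of those $\eps$ for which $D(\sigma,\eps)\le0$ for some $\sigma>4$.
The function $2-\eps+\sqrt{16+8\eps}-1/(\eps+1)$ is concave, and it is positive at $\eps=0$ and $\eps=12.8$.
So $\eps_*>12.8$ by Lemma~\ref{lem:D}.
As $\sigma\downarrow4$, the upper bound in that lemma tends to
\[
3-\eps+\sqrt{1+8\eps+32/(\eps+4)},
\]
which is negative for all $\eps\ge13.6$.
Thus $\eps_*<13.6$.
The first assertion follows from \eqref{eqn:char}.

For every $\eps>\eps_*$ the function $D(\cdot,\eps)$ takes a negative value.
For $\eps\ge13.6$ we have just seen this.
For $\eps_*<\eps<13.6$ it follows from Lemma~\ref{lem:mono}, because the lower bound in Lemma~\ref{lem:D} is positive when $\sigma\ge5$ and $12.8\le\eps\le13.6$.
Since $D\to\infty$ as $\sigma\to\infty$, there is a largest zero, and $\partial_\omega D\ge0$ there, with $\eps$ fixed.
For the corresponding even eigenfunction with $|Y_0|=1$, \eqref{eqn:dM} gives
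\[
\partial_\omega D=2a_0b_0+4\sum_{n\ge1}a_nb_n=2\langle a,b\rangle.
\]
Hence $[a,a]=-\omega\langle a,b\rangle\le0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:on} and \ref{thm:off}}

\begin{lem}\label{lem:orb}
If $\LL$ has an eigenvalue with positive real part, then $\phi$ is orbitally unstable.
\end{lem}

\begin{proof}
Let $p>0$ be the largest real part in the spectrum.
Since $\LL$ is bounded, $\|e^{t\LL}\|\le Ke^{3pt/2}$ for $t\ge0$.
An eigenfunction yields a real solution $w^0$ of the linearized equation with $ce^{pt}\le\|w^0(t)\|_{\ell^\infty}\le\|w^0(t)\|_{\ell^2}\le e^{pt}$ for some $c>0$.
The difference $w=u-\phi$ satisfies $\dot w=\LL w+O(\|w\|_{\ell^2}^2)$ in $\ell^2$.
If $w(0)=\delta w^0(0)$, Duhamel's formula and a continuity argument give
\[
\|w(t)-\delta w^0(t)\|_{\ell^2}\le K'(\delta e^{pt})^2
\]
as long as $\delta e^{pt}\le\delta_1$, where $\delta_1$ is small and independent of $\delta$.
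At the final time, $c\delta_1/2\le\|w\|_{\ell^\infty}\le2\delta_1$.

Let $R=\|u-e^{i\theta}\phi_{\cdot-m}\|_{\ell^\infty}$ at that time.
Letting $n\to\infty$ shows that $|1-e^{i\theta}|\le R$, so $\|w+\phi-\phi_{\cdot-m}\|_{\ell^\infty}\le2R$.
The left side is at least $c\delta_1/2$ if $m=0$, and at least $\max_nd_n-2\delta_1$ otherwise.
Both bounds are positive and independent of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:on}]
Put $C_*=1/\eps_*$.
If $\eps<\eps_*$, then $T$ has no real eigenvalue, by Lemma~\ref{lem:real}, Theorem~\ref{thm:emb} and Proposition~\ref{prop:thr}.
So case (b) of Proposition~\ref{prop:alt} holds.
With Lemma~\ref{lem:orb}, this proves (ii).

If $\eps>\eps_*$, then case (a) holds by Proposition~\ref{prop:thr}, and the spectrum of $T$ lies in $[0,\infty)$ by Lemma~\ref{lem:real}.
The same is true at $\eps=\eps_*$, since an isolated eigenvalue outside $[0,\infty)$ would persist for slightly larger $\eps$.
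This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
By Proposition~\ref{prop:Lplus}, $T$ is similar to $L_+^{1/2}L_-L_+^{1/2}$.
This self-adjoint operator is at most $4L_+\le16+8\eps$, and it has as many negative eigenvalues as $L_-$.
Only one term in \eqref{eqn:GS} has a negative coefficient, so there is at most one.
There is at least one, because $Q$ is negative on a slowly varying cutoff of the constant sequence.
Lemma~\ref{lem:orb} completes the proof.
\end{proof}

\section{The Continuum Limit}

We continue the characteristic function analytically across the essential spectrum near $\lambda=0$, as is done for continuum dark solitons in \cite{PeKe08a}.
Throughout, $\phi$ is the on-site soliton and $\tau(x)=\tanh(x/\sqrt2)$.

By \eqref{eqn:d},
\[
d_1^2=\sum_{k\ge1}(d_k^2-d_{k+1}^2)=h^2\sum_{k\ge1}\phi_k(1-\phi_k^2)(\phi_{k+1}-\phi_{k-1}).
\]
So $\max_nd_n=O(h)$, and the last sum tends to $2\int_0^1u(1-u^2)\,du=1/2$ as $h\to0$.
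Thus \eqref{eqn:stat} is a convergent difference scheme for the initial value problem solved by $\tau$, and $\phi_n-\tau(nh)\to0$ uniformly for bounded $nh$.
For $nh\ge1$ and small $h$ we then have $\phi_n\ge1/2$, so $\Delta(1-\phi)\ge\frac34h^2(1-\phi)$ there.
The maximum principle gives
\begin{equation}\label{eqn:unif}
0<1-\phi_n^2\le Ke^{-nh/2}\qquad(n\ge0),
\end{equation}
with $K$ independent of small $h$.

The eigenvalue problem for $\LL$ is
\begin{equation}\label{eqn:evh}
h^{-2}\Delta a=(3\phi^2-1)a+\lambda b,\qquad h^{-2}\Delta b=(\phi^2-1)b-\lambda a.
\end{equation}

\begin{lem}\label{lem:N}
There is $\lambda_0>0$ such that, for small $h$, there is a holomorphic function $N_h$ on $|\lambda|<\lambda_0$, real for real $\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] Every zero of $N_h$ with $\Re\lambda>0$ is an eigenvalue of $\LL$.
\item[(ii)] $N_h(0)>0$ and $N_h'(0)=0$.
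\item[(iii)] As $h\to0$, $N_h(\lambda)\to\dfrac{\sqrt2\,\lambda^2}{(1-\lambda)\sqrt{1+\lambda}}$ locally uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
Let
\[
k_1=\frac{\sqrt{1+\lambda}-\sqrt{1-\lambda}}{\sqrt2},\qquad k_2=\frac{\sqrt{1+\lambda}+\sqrt{1-\lambda}}{\sqrt2}.
\]
Both satisfy $k^2(2-k^2)=\lambda^2$.
Define the small number $k_h$ by $(2/h)\sinh(hk_h/2)=k_1$.
Then $V_n=e^{-k_hnh}(-k_1/k_2,1)$ solves \eqref{eqn:evh} with $\phi^2$ replaced by $1$.
It is holomorphic near $\lambda=0$, and it decays when $\Re\lambda>0$.
Let $S_h(\lambda)$ be the space of solutions of \eqref{eqn:evh} on $n\ge0$ of the form $cV_n+W_n$, with $c$ constant and $W_n=O(e^{-nh/4})$.

To construct this space, append the difference quotients $(a_n-a_{n-1})/h$ and $(b_n-b_{n-1})/h$ to each solution, and likewise to $V$ and $W$.
Then \eqref{eqn:evh} becomes $Z_{n+1}=(P+hR_n)Z_n$ in $\mathbb C^4$, with $|R_n|\le Ke^{-nh/2}$ by \eqref{eqn:unif}.
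As $h\to0$, the matrix $(P-I)/h$ converges to one with eigenvalues $\pm k_1,\pm k_2$.
Let $\Pi$ be its spectral projection for the eigenvalue near $-\sqrt2$.
For small $h$ and $|\lambda|$, and $j\ge0$,
\[
\|P^j\Pi\|\le Ke^{-jh},\qquad\|P^{-j}(I-\Pi)\|+|V_j|\le Ke^{jh/8}.
\]
On $n\ge m$ the elements of $S_h(\lambda)$ correspond to the solutions of
\begin{align*}
W_n=P^{n-m}\Pi W_m&+h\sum_{m\le j<n}P^{n-j-1}\Pi R_j(cV_j+W_j)\\
&-h\sum_{j\ge n}P^{n-j-1}(I-\Pi)R_j(cV_j+W_j).
\end{align*}
Take $m=\lceil x_1/h\rceil$ with $x_1$ large and fixed.
For given $c$ and $\Pi W_m$, this equation is a contraction in the norm $\sup_ne^{nh/4}|W_n|$, uniformly in $h$ and $\lambda$.
So $S_h(\lambda)$ is two-dimensional and has a basis holomorphic in $\lambda$.
Each term of the Neumann series is a Riemann sum with an integrable exponential majorant.
The basis therefore converges as $h\to0$, together with its difference quotients, to a basis of the analogous space $S_0(\lambda)$ for the limiting differential equations.
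The convergence extends to the bounded interval $0\le nh\le x_1$.

The space $S_0(0)$ is spanned by $(\tau',0)$ and $(0,\tau)$.
Hence, for small $h$ and $|\lambda|$, there is a unique element of $S_h(\lambda)$ with $a_0=1$ and $b_1=b_{-1}$.
Define
\[
N_h(\lambda)=\frac{a_1-a_{-1}}{2h}.
\]
If this vanishes and $\Re\lambda>0$, the even extension of the solution is an eigenfunction.
This proves (i).

At $\lambda=0$ the system decouples, and the normalized solution is $(\xi,0)$ on $n\ge0$, with $\xi$ from Proposition~\ref{prop:Lplus}.
The equation at $n=0$ gives $a_{-1}=f'(0)-\xi_1$, so $N_h(0)=\kappa/(2h)>0$.
The derivative $\dot a=\partial_\lambda a|_{\lambda=0}$ satisfies $L_+\dot a=0$ and $\dot a_0=0$, and it grows at most linearly.
It is therefore a multiple of the decaying solution, and so it is zero.
This proves (ii).

Direct substitution shows that, for small $\lambda\ne0$, the space $S_0(\lambda)$ is spanned by
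\[
a=ke^{-kx}\bigl(1-\tau^2-k(\sqrt2\,\tau+k)\bigr),\quad b=\lambda e^{-kx}(\sqrt2\,\tau+k),\qquad k=k_1,k_2.
\]
At $x=0$ we have $a=k(1-k^2)$, $a'=-\lambda^2$ and $b'=\lambda(1-k^2)$.
Since $1-k_1^2=k_2^2-1=\sqrt{1-\lambda^2}$, the sum of the two solutions satisfies $b'(0)=0$ and
\[
\frac{a'(0)}{a(0)}=\frac{2\lambda^2}{(k_2-k_1)\sqrt{1-\lambda^2}}.
\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By Lemma~\ref{lem:N}, on a fixed disc about the origin we can write $N_h(\lambda)=t_h^2+\zeta_h(\lambda)^2$.
Here $t_h>0$ tends to zero, and $\zeta_h$ is holomorphic, real on the real axis, vanishes at zero, and converges to
\[
2^{1/4}\bigl(\lambda+\tfrac14\lambda^2+O(\lambda^3)\bigr).
\]
The inverse of $\zeta_h$ is $c_1\zeta+c_2\zeta^2+O(\zeta^3)$, uniformly in $h$.
Its coefficients are real, with $c_1\to2^{-1/4}$ and $c_2/c_1^2\to-1/4$.
Taking $\zeta=it_h$, we obtain a zero
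\[
\lambda=ic_1t_h-c_2t_h^2+O(t_h^3)
\]
of $N_h$ in the open first quadrant.
It is an eigenvalue, so it equals $\lambda_C$ by Theorem~\ref{thm:on}.
The assertion follows.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:Lplus}}

The proposition expresses the transversality of two heteroclinic orbits of the map defined by \eqref{eqn:stat}.
For small $h$, questions of this type belong to the theory of exponentially small splitting of separatrices; see \cite{BGM26} and the references there.
Since we need all $h$, we give a direct argument.
It uses the classical link between harmonic functions and the Monge-Amp\`ere equation (see \cite{Jo54}), followed by a reflection argument.

\subsection{Continuation of the Stable Manifold}

For $u\in[0,1]$ let $\gamma(u)=u_1$, in the notation of Lemma~\ref{lem:exist}.
By uniqueness, $u_n=\gamma^n(u)$ is the $n$-th iterate, $\gamma(1)=1$, and
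\begin{equation}\label{eqn:fe}
f(\gamma(u))=u+\gamma(\gamma(u)).
\end{equation}
Let $\alpha$ be the value $\phi_{1/2}$ of the inter-site soliton, and let $\beta=\gamma(0)$ be the value $\phi_1$ of the on-site soliton.
Put $G=\gamma-f$.
Then
\begin{equation}\label{eqn:G}
G(\gamma(u))=-u,\qquad G(0)=\beta,\qquad G(\alpha)=\alpha,\qquad G(\beta)=0.
\end{equation}

\begin{lem}\label{lem:gamma}
The function $\gamma$ extends holomorphically to $\Re u>-\alpha$.
There it satisfies \eqref{eqn:fe}, $\Re\gamma>\alpha$ and $|\gamma(u)|\le K(1+|u|)^{1/3}$, and $\Re\gamma(u)\to\infty$ as $|u|\to\infty$.
For $x,y\ge0$,
\begin{equation}\label{eqn:ImG}
\Im\gamma(x+iy)\ge0,\qquad-\Im G'(x+iy)\ge6\eps xy.
\end{equation}
\end{lem}

\begin{proof}
The set
\[
O=\{u\mid\Re u>0,\ \Re f(u)>0\}=\{x+iy\mid x>0,\ \eps x^2-3\eps y^2>\eps-2\}
\]
is connected and contains no critical point of $f$.
The map $f$ from $O$ to the right half plane is proper, and hence conformal.
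Its inverse extends $F$ and preserves the sign of the imaginary part.
Since $\Re f(x+iy)\le f(x)$ for $x>0$, we have $\Re F(w)\ge F(\Re w)$.

Run the iteration \eqref{eqn:iter} with $\Re u>-\alpha$, and let $\phi$ be the inter-site soliton.
By induction, the iterates are well defined and $\Re u_n^{(k)}\ge\phi_{n-1/2}$.
The bound $|F(w)|\le K_0(1+|w|)^{1/3}$ gives $|u_n^{(k)}|\le K(1+|u|)^{1/3}$ for $n\ge1$ and $K$ large.
Vitali's theorem yields the extension, and \eqref{eqn:fe} persists by analyticity.
The inequality $\Re\gamma\ge\alpha$ is strict because $\gamma$ is not constant.
By \eqref{eqn:fe}, $\gamma(u)\in O$ and $|\gamma(u)|\to\infty$ as $|u|\to\infty$, so $\Re\gamma(u)\to\infty$.
The first inequality in \eqref{eqn:ImG} is inherited from the iterates.

The function $\gamma$ maps the right half plane into a proper subset and fixes $1$.
By the Schwarz lemma, $u_n=\gamma^n(u)\to1$, and $\xi_n=(\gamma^n)'(u)\to0$ exponentially.
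We have $\xi_{n+1}+\xi_{n-1}=f'(u_n)\xi_n$ for $n\ge1$.
Multiplying by $\bar\xi_n$ and summing gives
\[
-\Im\gamma'(u)=\sum_{n\ge1}|\xi_n|^2\Im f'(u_n).
\]
This is nonnegative in the first quadrant, because $\Im f'(x+iy)=6\eps xy$.
The second inequality in \eqref{eqn:ImG} follows.
\end{proof}

By \eqref{eqn:ImG}, $G$ is concave on $[0,\infty)$.
Since $G(\alpha)=\alpha<\beta=G(0)$, we have $G'<0$ on $[\alpha,\infty)$.

\subsection{A Reflection Argument}

\begin{lem}\label{lem:trans}
We have $G'(\alpha)<-1$ and $G'(0)G'(\beta)<1$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a primitive of $G$ that is real on the real axis.
For $x\ge0$ and real $t$, put
\[
\Psi(x,t)=\max_{y\ge0}\bigl(ty-\Im\Gamma(x+iy)\bigr).
\]
By Lemma~\ref{lem:gamma}, the function
\[
\partial_y\Im\Gamma(x+iy)=\Re G(x+iy)=-f(x)+3\eps xy^2+\Re\gamma(x+iy)
\]
is nondecreasing in $y\ge0$ and tends to infinity, locally uniformly in $x\ge0$.
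Being analytic, it is strictly increasing.
So the maximizer $y(x,t)$ is unique and continuous.
It is zero if $t\le G(x)$, and otherwise it is the positive root of $\Re G(x+iy)=t$.
Thus $\Psi\ge0$ is of class $C^1$, and its partial derivatives are
\[
\partial_1\Psi=-\Im G(x+iy(x,t)),\qquad\partial_2\Psi=y(x,t).
\]
Where $x>0$ and $y(x,t)>0$, write $-G'(x+iy(x,t))=p+iq$, so that $q>0$.
There $\Psi$ is smooth, and
\begin{equation}\label{eqn:Hess}
\nabla^2\Psi=\frac1q\begin{pmatrix}p^2+q^2&p\\p&1\end{pmatrix},\qquad\det\nabla^2\Psi=1.
\end{equation}
We consider $W(x,t)=\Psi(t,x)-\Psi(x,t)$ in the wedge $0\le x\le t$.

\emph{Step 1: $W$ vanishes on the sides of the wedge.}
This is clear for $x=t$.
For $0\le t\le\beta$ we have $\Psi(0,t)=\Psi(t,0)=0$.
For $t>\beta$ let $y=y(0,t)$ and $v=\gamma(iy)$.
Then $\Re v=t$, $\Im v\ge0$ and $G(v)=-iy$.
So $\Im v=y(t,0)$ and $\partial_1\Psi(t,0)=y=\partial_2\Psi(0,t)$.
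Hence $W(0,t)=0$.

\emph{Step 2: $W(x,R)>0$ for $0<x<R$ if $R$ is large.}
Let $u=x+iy(x,R)$ and $v=R+iy(R,x)$, both of which have positive imaginary parts.
As $R\to\infty$, the equation $\Re G(u)=R$ forces $|u|\to\infty$.
Cauchy's estimate for $\gamma'$ then gives $|G'(u)|\to\infty$, uniformly in $x$.
The equation $\Re G(v)=x>0$ forces $\Im v\ge1$, so $-\Im G'(v)\ge6\eps R$.
By \eqref{eqn:Hess},
\[
\partial_x^2W(x,R)\le\frac1{6\eps R}-|G'(u)|<0,
\]
and the claim follows from Step~1.

\emph{Step 3: $W\ge0$ in the wedge.}
Let
\[
E=\{(x,t)\mid0<x<t,\ t>G(x),\ x>G(t)\}.
\]
On $E$ the functions $\Psi(x,t)$ and $\Psi(t,x)$ have positive definite Hessians of determinant one.
Their difference therefore solves a linear elliptic equation without lower order terms, whose coefficient matrix is the cofactor matrix of the sum of the Hessians.

Suppose that $W$ has a negative minimum on the triangle $0\le x\le t\le R$.
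It is attained only at interior points.
At such a point $\Psi(x,t)>0$, so $y(x,t)>0$.
The equation $\partial_tW=0$ gives $\partial_1\Psi(t,x)=y(x,t)\ne0$, so $y(t,x)>0$ too.
Hence the point lies in $E$.
By the strong maximum principle the compact set of minimum points is open, which is absurd.

If $(x,t)\in E$ and $t\ge\alpha$, then the vertical ray above $(x,t)$ stays in $E$.
Step~2 and the strong maximum principle thus give
\begin{equation}\label{eqn:Wpos}
W>0\quad\text{on }E\cap\{t\ge\alpha\}.
\end{equation}

\emph{Step 4: local analysis.}
Let $w_0=\alpha$ and $\vartheta\in(-\pi/2,0)$, or let $w_0=\beta$ and $\vartheta\in(-\pi,-\pi/2)$.
For small $r>0$ put
\[
w=w_0+re^{i\vartheta},\qquad u=G(w),\qquad x=\Re u,\qquad t=\Re w.
\]
Since $G'(w_0)<0$, we have $\Im u>0$, $0<x<t$ and $t>\alpha$.
As $\Re G(\bar w)=x$, the maximizer $y(t,x)$ equals $-\Im w>0$.
Using $\Im u$ as a trial value in the definition of $\Psi(x,t)$, we obtain
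\begin{equation}\label{eqn:S}
0\le W(x,t)\le\Im S(w),\qquad S(w)=\Gamma(G(w))+\Gamma(w)-wG(w).
\end{equation}
The function $S$ is real on the real axis, and its derivative
\[
S'(w)=\bigl(G(G(w))-w\bigr)G'(w)
\]
vanishes at $w_0$ by \eqref{eqn:G}.
If $S$ were constant, then $G(u)=w$ and $y(x,t)=\Im u>0$.
The point $(x,t)$ would lie in $E$, and \eqref{eqn:S} would contradict \eqref{eqn:Wpos}.

Hence $S(w)=S(w_0)+c(w-w_0)^m+\cdots$ with $m\ge2$ and $c\ne0$ real.
By \eqref{eqn:S}, $c\sin m\vartheta\ge0$ on an interval of length $\pi/2$.
This forces $m=2$, with $c<0$ for $w_0=\alpha$ and $c>0$ for $w_0=\beta$.
Since $2c=\bigl(G'(G(w_0))G'(w_0)-1\bigr)G'(w_0)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lplus}]
Let $\xi$ be the even sequence that equals $1$ at the first site $n\ge0$ and satisfies $\xi_{n+1}=\gamma'(\phi_n)\xi_n$ for $n\ge0$.
It decays exponentially, and it is positive because $\gamma'(\phi_n)=-1/G'(\phi_{n+1})>0$.
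By \eqref{eqn:fe}, $(L_+\xi)_n=0$ for $|n|\ge1$.

In the inter-site case, $(L_+\xi)_{\pm1/2}=-G'(\alpha)-1>0$.
If the bottom of the spectrum of $L_+$ were nonpositive, it would be an eigenvalue with a positive eigenfunction $\chi$.
This contradicts $\langle\chi,L_+\xi\rangle>0$.

In the on-site case,
\[
(L_+\xi)_0=f'(0)-2\gamma'(0)=\frac{1-G'(0)G'(\beta)}{G'(\beta)}<0,
\]
so $L_+$ has a negative eigenvalue.
On the hyperplane $w_0=0$, \eqref{eqn:GS} and $L_+=L_-+2\eps\phi^2$ give $\langle L_+w,w\rangle\ge2\eps\beta^2\|w\|^2$.
By the min-max principle the negative eigenvalue is simple, and the rest of the spectrum lies in $[2\eps\beta^2,\infty)$.
\end{proof}

\end{document}
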